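\documentclass[a4paper]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\jv}{\langle v\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{\bf A short proof of partial regularity in time for the space-homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golse, Imbert and Silvestre showed that, for very soft potentials, the singular times of a suitable weak solution of the homogeneous Boltzmann equation form a set of Hausdorff dimension at most $\frac{|\gamma+2s|}{2s}$. We give a short proof, by induction on the level $a$ in the entropies $\int (f-a)_+$. It bounds the box-counting dimension as well. Like the original proof, it uses moments of the initial datum, and we show that the result can fail without them.
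\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider non-negative solutions $f=f(t,v)$, with $t\in(0,T)$, $v\in\R^d$ and $d\ge2$, of the equation
\[
\partial_t f=\iint_{\Sd\times\R^d}\big(f(v')f(w')-f(v)f(w)\big)\,B\dd\sigma\dd w,
\qquad v',w'=\frac{v+w}2\pm\frac{|v-w|}2\sigma .
\]
The deviation angle $\theta\in[0,\pi]$ is given by $|v'-v|=|v-w|\sin(\theta/2)$. The collision kernel has no cut-off:
\begin{equation}\label{e:b}
B=|v-w|^\gamma\, b(\cos\theta),\qquad b(\cos\theta)\simeq \sin(\theta/2)^{-(d-1)-2s},\qquad \gamma>-d,\quad s\in(0,1).
\end{equation}
The initial datum $\fin\ge0$ obeys the hydrodynamical bounds
\begin{equation}\label{e:hydro}
0<m_0\le\int_{\R^d}\fin\dd v\le M_0,\qquad \int_{\R^d}\fin|v|^2\dd v\le E_0,\qquad \int_{\R^d}\fin\ln\fin\dd v\le H_0 .
\end{equation}
For very soft potentials, $\gamma+2s<0$, F.~Golse, C.~Imbert and L.~Silvestre \cite{GIS} estimated the size of the set of times near which a weak solution may be unbounded. Our purpose is to give a simpler proof of their theorem.

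\subsection{Weak solutions}

The definitions below are those of \cite{GIS}.

\paragraph{H-solutions.}
These are the solutions built by C.~Villani \cite{V}. They conserve mass, momentum and energy and satisfy the entropy dissipation inequality, so that \eqref{e:hydro} holds for each $f(t)$. They solve the equation in the sense that, for $\phi\in C_c^\infty(\R^d)$ and $[\phi]=\phi(v')+\phi(w')-\phi(v)-\phi(w)$,
\begin{equation}\label{e:weak}
\int_{\R^d}(f(t)-\fin)\,\phi\dd v=\frac14\int_0^t\!\!\iiint\big(f(v)f(w)-f(v')f(w')\big)[\phi]\,B\dd\sigma\dd w\dd v\dd t' .
\end{equation}

\paragraph{Suitable weak solutions.}
The diffusive part of the collision operator has the kernel \cite{S}
\begin{equation}\label{e:kernel}
K(v,v+h)=\frac{2^{d-1}}{|h|}\int_{w\perp h}f(v+w)\,r^{\gamma-d+2}\,b(\cos\theta)\dd w,
\qquad r^2=|h|^2+|w|^2,\quad \sin\frac\theta2=\frac{|h|}r .
\end{equation}
To each level $a>0$ correspond a dissipation and a source term,
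\begin{align*}
\mathcal D_a&=\iint_{\{f(v)>a\}}(a-f(v'))_+K(v,v')\dd v'\dd v+\iint_{\{f(v)\le a\}}(f(v')-a)_+K(v,v')\dd v'\dd v,\\
\mathcal S_a&=c_c\,a\int_{\{f>a\}}f\ast|\cdot|^\gamma\dd v .
\end{align*}
The value of $c_c>0$, the constant of the cancellation lemma, plays no role here.

\begin{defi}[Suitable weak solutions]
An H-solution is \emph{suitable} if, for every $a>0$,
\begin{equation}\label{e:suitable}
\frac{\mathrm d}{\mathrm dt}\int_{\R^d}(f-a)_+\dd v+\mathcal D_a\le\mathcal S_a\qquad\text{as distributions on }(0,T).
\end{equation}
\end{defi}

\begin{defi}[Singular times]
A time $t\in(0,T)$ is \emph{singular} if there is no $\eps>0$ such that $f$ is essentially bounded on $(t-\eps,t]\times\R^d$.
\end{defi}

\subsection{Main result}

\begin{thm}[Partial regularity]\label{t:main}
Assume \eqref{e:b} with $\gamma\in[-4s,-2s)$. Let $f$ be a suitable weak solution whose initial datum satisfies \eqref{e:hydro} and has finite moments of every order. Then the set of its singular times has Hausdorff dimension at most
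\[
\delta:=\frac{|\gamma+2s|}{2s}.
\]
If $T<\infty$, its upper box-counting dimension is also at most $\delta$.
\end{thm}

\begin{rem}[The moment hypothesis]
Only \eqref{e:hydro} appears in the statement of \cite[Theorem~1.1]{GIS}, but its proof assumes moments of every order: see Lemmas~4.1--4.4 there. Some hypothesis of this kind is necessary. For $d=3$, $s=2/5$ and $\gamma=-3/2$, where $\delta=7/8$, Proposition~\ref{p:example} gives a datum satisfying \eqref{e:hydro} for which \emph{every} time is singular. The example covers all parameters with $s<1/2$ and $\delta>2/d$. We do not decide whether \eqref{e:hydro} suffices for some of the others.
\end{rem}

\begin{rem}
To bound either dimension by a given $\eta\in(\delta,1)$, our proof only needs the moment of order $(1+d\delta)(1+\eta)/(\eta-\delta)$.
\end{rem}

As in \cite{GIS}, the task is to show that a solution which lies in $L^p$ at one time is bounded for a while afterwards. The difficulty is that the $L^p$ norm of a weak solution could become infinite instantly. In \cite{GIS} this is overcome with truncated $L^p$ norms, a Riccati inequality with error terms, several weighted interpolation estimates, and a separate conditional $L^\infty$ theorem.

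We need none of these, because we never integrate \eqref{e:suitable} over $a$ to form an $L^p$ norm. The unknown is $U(t,a)=\int(f-a)_+\dd v$. The main observation is that \emph{the growth of $U$ at level $a$ is controlled by $U$ at levels at most $a/2$}. A bound $U\lesssim a^{1-p}$ is trivial at low levels, so it propagates in time by induction on the level. Once it is known, the same inequality reads $\partial_tU\le\kappa a^p\partial_aU$ for large $a$. Its characteristics come down from $a=\infty$ in finite time, which forces $f$ to be bounded.

\subsection{Review of literature}

Partial regularity in time was first obtained for the Landau--Coulomb equation by F.~Golse, M.~Gualdani, C.~Imbert and A.~Vasseur \cite{GGIV}, with De Giorgi's method. For the Boltzmann equation, we know of no proof other than that of \cite{GIS}. Since then, R.~Alonso, P.~Gervais and B.~Lods \cite{AGL} have given Prodi--Serrin criteria. C.~Imbert, L.~Silvestre and C.~Villani \cite{ISV} have proved that the Fisher information decreases under a condition on the kernel, and deduced the existence of global classical solutions. Both works deal with classical solutions, and we do not use them.

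We rely on two published estimates for H-solutions, which are also inputs of \cite{GIS}: the propagation of moments of E.~Carlen, M.~Carvalho and X.~Lu \cite{CCL}, and the entropy dissipation estimate of J.~Chaker and L.~Silvestre \cite{CS}.

Several ideas are borrowed. Bounding a dissipation from below by choosing a ball that a superlevel set cannot fill comes from \cite{S,CS}. Lemma~\ref{l:nondeg} replaces both the non-degeneracy cone of \cite{S} and the non-degeneracy set of \cite[Lemma~2.6]{GIS}, and it rests on the same average over directions as they do. The characteristics in Section~\ref{s:bounded} play the part of the time-dependent levels of \cite{S,OS,GIS}. Working with $U$ is in the spirit of mass comparison for diffusion equations \cite{Va}. The final count goes back to J.~Leray \cite{L}; see \cite{RS} for its box-counting form. That slow decay limits the smoothing effect for soft potentials was shown, in Sobolev spaces, by L.-B.~He and J.~Ji \cite{HJ}.

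\paragraph{Organisation of the article.}
Section~\ref{s:prelim} states the two quoted results, fixes the exponents and proves the non-degeneracy of $K$. Section~\ref{s:level} estimates $\mathcal D_a$ and $\mathcal S_a$. Boundedness for short times is obtained in Section~\ref{s:bounded}, and Theorem~\ref{t:main} in Section~\ref{s:partial}. Appendix~\ref{s:example}, on which the proof does not depend, contains the example.

\paragraph{Notation.}
We write $\jv=(1+|v|^2)^{1/2}$ and $f\wedge a=\min(f,a)$. The ball of center $v$ and radius $\rho$ is $B_\rho(v)$, and $B_\rho=B_\rho(0)$. In Sections~\ref{s:prelim}--\ref{s:partial}, the positive constants $c,C$ and those hidden in $\lesssim,\gtrsim,\simeq$ depend only on $d$, the collision kernel, the bounds \eqref{e:hydro}, and the numbers $\eta$ and $M_k$ introduced below.

\section{Preliminaries}\label{s:prelim}

\subsection{Estimates for H-solutions}

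In both statements, $f$ is an H-solution on a bounded interval $(0,T)$, the kernel satisfies \eqref{e:b} with $-4\le\gamma<0$, and $\fin$ satisfies \eqref{e:hydro}.

\begin{thm}[Propagation of moments -- {\cite[Theorem~1 (I)]{CCL}}]\label{t:moments}
If $k>2$ and $\jv^k\fin\in L^1$, then
\[ M_k:=\sup_{0<t<T}\int_{\R^d}f(t,v)\jv^k\dd v<\infty. \]
\end{thm}

\begin{thm}[Entropy dissipation estimate -- {\cite[Corollary~0.3]{CS}}]\label{t:entropy}
With $\frac1{p_0}=1-\frac{2s}d$ and $q=\frac{2s}d-\gamma-2s$,
\[ \int_0^T\|\jv^{-q}f(t)\|_{L^{p_0}}\dd t<\infty. \]
\end{thm}

\subsection{Choice of exponents}

Let $f$ be as in Theorem~\ref{t:main}. There is nothing to prove if $\delta=1$, and Hausdorff dimension is stable under countable unions. We therefore assume $\delta<1$ and $T<\infty$. We fix $\eta\in(\delta,1)$ and set
\[
\alpha=\frac{1+\delta}{1+\eta}\in\Big(\frac12,1\Big),\qquad \nu=\frac{2s\alpha}d,\qquad p=\frac1{1-\nu},\qquad k=\frac{1+d\delta}{1-\alpha}>2 .
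\]
Since $|\gamma|=2s(1+\delta)=d\nu(1+\eta)$, we have
\begin{equation}\label{e:exponents}
p\nu=p-1\qquad\text{and}\qquad 1-p\Big(1+\frac\gamma d\Big)=(p-1)\eta>0 .
\end{equation}
Moreover $\frac1p=\frac\alpha{p_0}+(1-\alpha)$ and $\frac{q\alpha}{1-\alpha}=\nu k\le k$. H\"older's inequality gives $\|f\|_{L^p}\le\|\jv^{-q}f\|_{L^{p_0}}^\alpha M_k^{1-\alpha}$, and so
\begin{equation}\label{e:L1Lp}
\int_0^T\|f(t)\|_{L^p}\dd t<\infty .
\end{equation}

\subsection{Non-degeneracy}

Time is frozen until the end of Section~\ref{s:level}. The next lemma says that neither $K$ nor its transpose is concentrated on a small set.

\begin{lem}[Non-degeneracy outside a small set]\label{l:nondeg}
Let $f$ satisfy \eqref{e:hydro}. There are constants $c_0,\rho_0\in(0,1)$ with the following property. If $v\in\R^d$, $\rho\in(0,\rho_0]$ and $\Omega\subset\R^d$ satisfy $|\Omega\cap B_\rho(v)|\le c_0\rho^d\jv^{-1}$, then
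\[
\int_{\R^d\setminus\Omega}K(v,v')\dd v'\gtrsim\jv^{\gamma+2s}\rho^{-2s}
\qquad\text{and}\qquad
\int_{\R^d\setminus\Omega}K(v',v)\dd v'\gtrsim\jv^{\gamma+2s}\rho^{-2s}.
\]
\end{lem}

\begin{proof}
We bound both kernels from below by hyperplane integrals of a bounded part of $f$, and then average.

\paragraph{Truncation.}
From $f\ln(1/f)\le|z|^2f+e^{-|z|^2}$ and \eqref{e:hydro} we get $\int f(\ln f)_+\dd z\le C$. Hence, for a large constant $L$, the mass of $f$ on $\{f>L\}\cup\{|z|\ge L\}$ is at most $C/\ln L+E_0/L^2\le m_0/4$. Take $\rho_0<1$ with $L|B_{2\rho_0}|\le m_0/4$ and let
\[ g=f\,\un_{\{f\le L\}}\un_{B_L\setminus B_{2\rho_0}(v)} . \]
Then $\int g\ge m_0/2$, and $2\rho_0\le|z|\simeq\jv$ whenever $g(v+z)>0$. For $0<|h|\le\rho_0$ and $j\in\{0,1\}$, put
\[ G_j(h)=\int_{w\perp h}g(v+jh+w)\dd w . \]
We have $G_j\le C$, because $g\le L\un_{B_L}$. Where the integrand is positive, $z=jh+w$ satisfies $|z|\ge2|h|$. Thus $|z|/2\le|w|\le|z|$, so $|w|\ge|h|$ and $r\simeq|w|\simeq\jv$ in \eqref{e:kernel}. By \eqref{e:b},
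\begin{equation}\label{e:KG}
K(v,v+h)\gtrsim\frac{\jv^{\gamma+2s+1}}{|h|^{d+2s}}\,G_0(h),\qquad
K(v+h,v)\gtrsim\frac{\jv^{\gamma+2s+1}}{|h|^{d+2s}}\,G_1(h).
\end{equation}

\paragraph{Average over directions.}
For $x\ge0$ and any Borel function $F\ge0$,
\[
\int_{\Sd}\int_{w\perp e}F(xe+w)\dd w\dd e=|S^{d-2}|\int_{|z|>x}F(z)\Big(1-\frac{x^2}{|z|^2}\Big)^{\frac{d-3}2}\frac{\mathrm dz}{|z|}.
\]
Indeed, both sides are invariant under rotations of $F$, so we may take $F$ radial. They are then both equal to $|\Sd||S^{d-2}|\int_x^\infty F(r)(r^2-x^2)^{\frac{d-3}2}r\dd r$. With $F=g(v+\cdot)$ and $x=j|h|$, this shows that the mean of $G_j$ on each sphere of radius $|h|\le\rho_0$ is at least $c\jv^{-1}$. Therefore
\[
\int_{\{|h|<\rho,\ v+h\notin\Omega\}}G_j(h)\dd h\ge c\rho^d\jv^{-1}-C|\Omega\cap B_\rho(v)|\ge\frac c2\rho^d\jv^{-1}
\]
if $c_0$ is small. We conclude with \eqref{e:KG} and $|h|<\rho$.
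\end{proof}

\section{Coercivity and source estimates}\label{s:level}

We describe the distribution of the values of $f$ by
\[
U(a)=\int_{\R^d}(f-a)_+\dd v,\qquad \mu(a)=|\{f>a\}|,\qquad m(a)=\int_{\{f>a\}}f\dd v=U(a)+a\mu(a).
\]
Note that $\partial_aU=-\mu$. Since $f\le2(f-a/2)$ where $f>a$, we also have
\begin{equation}\label{e:cheb}
a\mu(a)\le m(a)\le2U(a/2).
\end{equation}
We compare both $\mathcal D_a$ and $\mathcal S_a$ with $m(a)$. The factors involve no level higher than $a$.

\begin{lem}[Lower bound for the dissipation]\label{l:dissipation}
There is a constant $a_0\ge1$ such that, for $a\ge a_0$,
\[ \mathcal D_a\ge c\,\mu(a/2)^{-\nu}\,m(a). \]
The right-hand side is read as $0$ if $\mu(a/2)=0$.
\end{lem}

\begin{proof}
Let $\Omega=\{f>a/2\}$ and assume $|\Omega|>0$. For $a\ge1$ and any $v$, Chebyshev's inequality with the moment $M_k$ gives
\[
|\Omega\cap B_1(v)|\le\min\big(|\Omega|,C\jv^{-k}\big)\le C|\Omega|^\alpha\jv^{-1-d\delta}.
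\]
We take $\rho=A|\Omega|^{\alpha/d}\jv^{-\delta}$, with the constant $A$ chosen so that the right-hand side equals $c_0\rho^d\jv^{-1}$. Since $|\Omega|\le2M_0/a$, we have $\rho\le\rho_0$ if $a_0$ is large. Lemma~\ref{l:nondeg} then applies, and its lower bound no longer depends on $v$:
\[ \jv^{\gamma+2s}\rho^{-2s}=A^{-2s}|\Omega|^{-\nu}. \]
Exchanging $v$ and $v'$ in the second term of $\mathcal D_a$, and keeping only $v'\notin\Omega$, we find
\[
\mathcal D_a\ge\int_{\{f>a\}}\int_{\R^d\setminus\Omega}\Big(\frac a2K(v,v')+(f(v)-a)K(v',v)\Big)\dd v'\dd v
\gtrsim|\Omega|^{-\nu}\int_{\{f>a\}}\Big(f-\frac a2\Big)\dd v .
\]
The last integral is at least $m(a)/2$.
\end{proof}

\begin{lem}[Upper bound for the source]\label{l:source}
For every $a>0$,
\[ \mathcal S_a\le C\,m(a)\int_0^a\mu(\ell)^{1+\frac\gamma d}\dd\ell . \]
\end{lem}

\begin{proof}
We split $f=f\wedge a+(f-a)_+$, and use the symmetry of the convolution and $a\un_{\{f>a\}}\le f\wedge a$:
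\begin{align*}
c_c^{-1}\mathcal S_a&=\int_{\R^d}a\un_{\{f>a\}}\,\big((f\wedge a)\ast|\cdot|^\gamma\big)\dd v+\int_{\R^d}(f-a)_+\big(a\un_{\{f>a\}}\ast|\cdot|^\gamma\big)\dd v\\
&\le m(a)\,\big\|(f\wedge a)\ast|\cdot|^\gamma\big\|_{L^\infty}.
\end{align*}
Now $f\wedge a=\int_0^a\un_{\{f>\ell\}}\dd\ell$. Among sets of given measure, the integral of $|\cdot|^\gamma$ is largest on a centered ball, so $\un_{\{f>\ell\}}\ast|\cdot|^\gamma\le C\mu(\ell)^{1+\gamma/d}$.
\end{proof}

\section{Local-in-time boundedness}\label{s:bounded}

Let $\mathcal T\subset(0,T)$ be the set of Lebesgue points of $t\mapsto f(t)\in L^1(\R^d)$. It has full measure. Since $|U(t,a)-U(t',a)|\le\|f(t)-f(t')\|_{L^1}$, its elements are Lebesgue points of $U(\cdot,a)$ for all $a$ at once. We may thus integrate \eqref{e:suitable} between any two times of $\mathcal T$. We set
\[ N(t)=\|f(t)\|_{L^p}+M_0+a_0 . \]

\begin{prop}[From $L^p$ to $L^\infty$]\label{p:bounded}
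There is a constant $\eps_0>0$ such that the following holds. Let $t_0\in\mathcal T$ with $N=N(t_0)<\infty$, and let
\[ I=\big(t_0,\,t_0+\eps_0N^{-\frac1{1-\eta}}\big)\cap(0,T). \]
Then $f$ is essentially bounded on $J\times\R^d$ for every compact interval $J\subset I$.
\end{prop}

\begin{proof}
We first propagate a weak $L^p$ bound, and then show that $U$ vanishes at high levels.

\paragraph{Induction on the level.}
We claim that for every $a>0$,
\begin{equation}\label{e:weakLp}
U(t,a)\le2N^pa^{1-p}\qquad\text{for all }t\in I\cap\mathcal T .
\end{equation}
This holds for $a\le a_0$, because $U\le M_0\le N^pa_0^{1-p}$. It suffices to prove it at a level $a>a_0$ assuming it at all levels up to $a/2$, for it then passes from $(0,2^na_0]$ to $(0,2^{n+1}a_0]$.

By \eqref{e:cheb} and this assumption, we have on $I\cap\mathcal T$
\[
m(t,a)\le2^{p+1}N^pa^{1-p}\qquad\text{and}\qquad\mu(t,\ell)\le2^{p+1}(N/\ell)^p\quad\text{for }\ell\le a .
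\]
Put $y=(a/N)^{p-1}$. In view of \eqref{e:exponents}, the bound on $\mu$ gives
\[
\mu(t,a/2)^{-\nu}\gtrsim y\qquad\text{and}\qquad\int_0^a\mu(t,\ell)^{1+\frac\gamma d}\dd\ell\lesssim Ny^\eta .
\]
We insert Lemmas~\ref{l:dissipation} and~\ref{l:source} in \eqref{e:suitable} and use Young's inequality. For some constants $c_1,C_1>0$,
\begin{equation}\label{e:key}
\partial_tU(t,a)\le\big(CNy^\eta-2c_1y\big)\,m(t,a)\le\big(C_1N^{\frac1{1-\eta}}-c_1y\big)\,m(t,a)\qquad\text{on }I .
\end{equation}
At the initial time, $U(t_0,a)\le m(t_0,a)\le N^pa^{1-p}$. Dropping the negative term in \eqref{e:key} and integrating,
\[ U(t,a)\le\big(1+2^{p+1}C_1\eps_0\big)N^pa^{1-p}. \]
The choice $\eps_0=2^{-p-1}/C_1$ closes the induction. In particular, \eqref{e:key} holds for every $a>a_0$.

\paragraph{Extinction of high levels.}
Choose $a_1\ge a_0$, depending on $N$, such that $c_1y\ge2C_1N^{1/(1-\eta)}$ for $a\ge a_1$. Since $m\ge a\mu=-a\,\partial_aU$, inequality \eqref{e:key} yields
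\[
\partial_tU\le\kappa a^p\,\partial_aU\quad\text{as distributions on }I\times(a_1,\infty),\qquad\kappa=\tfrac12c_1N^{1-p}.
\]
Write $U(t,a)=W(t,x)$ with $x=\frac{a^{1-p}}{\kappa(p-1)}$, and let $x_1$ correspond to $a_1$. The last inequality and \eqref{e:weakLp} become
\[
\partial_tW+\partial_xW\le0,\qquad0\le W\le CNx\qquad\text{on }I\times(0,x_1).
\]
So for almost every $t'\in I$, the function $x\mapsto W(t'+x,x)$ is essentially non-increasing, non-negative, and tends to $0$ as $x\to0$. It must vanish. Hence $W(t,x)=0$ for almost every $t\in I$ and $x<\min(x_1,t-t_0)$. This means that
\[
f(t,v)\le\max\Big(a_1,\big(\kappa(p-1)(t-t_0)\big)^{-\frac1{p-1}}\Big)\qquad\text{a.e. on }I\times\R^d.\qedhere
\]
\end{proof}

\section{Partial regularity}\label{s:partial}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\tau>0$ and $J_i=(i\tau,(i+1)\tau]$ for $i\ge0$. Suppose that $J_i$, with $i\ge1$, contains a singular time $t_*$. By Proposition~\ref{p:bounded}, for almost every $t_0\in J_{i-1}$,
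\[ \eps_0N(t_0)^{-\frac1{1-\eta}}\le t_*-t_0\le2\tau . \]
Thus $N\ge c\tau^{\eta-1}$ almost everywhere on $J_{i-1}$, and $\int_{J_{i-1}}N\dd t\ge c\tau^\eta$. The intervals are disjoint, so the number of those that contain a singular time is at most
\[ 1+C\tau^{-\eta}\int_0^TN(t)\dd t . \]
The integral is finite by \eqref{e:L1Lp}. The upper box-counting dimension of the singular set, and with it the Hausdorff dimension, is therefore at most $\eta$. We let $\eta$ decrease to $\delta$.
\end{proof}

\appendix

\section{Unbounded solutions with finite energy}\label{s:example}

Diffusion is weak at large velocities, so that narrow bumps placed far away survive. This is why \eqref{e:hydro} alone cannot imply Theorem~\ref{t:main}.

\begin{prop}[Necessity of moments]\label{p:example}
Assume \eqref{e:b} with $s<1/2$, $\gamma\in[-4s,-2s)$ and $\delta>2/d$. There is a positive $\fin$ satisfying \eqref{e:hydro} such that every H-solution starting from $\fin$ has $\|f(t)\|_{L^\infty}=\infty$ for all $t$.
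\end{prop}

Suitable weak solutions with such a datum exist by \cite[Proposition~A.1]{GIS}. All their times are singular.

\begin{proof}
Fix $\lambda\in(2/d,\delta)$. Let $R_n=2^n$ and $\rho_n=R_n^{-\lambda}$, choose points with $|v_n|=R_n$, and set
\[ \fin=e^{-|v|^2}+\sum_{n\ge3}n^{-2}R_n^{-2}\rho_n^{-d}\,\un_{B_{\rho_n}(v_n)} . \]
Mass and energy are finite. So is the entropy, since $\ln\fin\le Cn$ on the $n$-th ball. We write $R=R_n$ and $\rho=\rho_n$, and test the equation with $\phi(v)=\chi((v-v_n)/\rho)$, where $\chi$ is smooth and $\un_{B_1}\le\chi\le\un_{B_2}$. Constants below do not depend on $n$ or $t$.

\paragraph{The angular integral.}
Let $r=|v-w|$ and $h=v'-v=w-w'$. We have $|h|\le r\theta$, $|v-w'|\le r$ and
\[ [\phi]=\big(\phi(v+h)-\phi(v)\big)-\big(\phi(w'+h)-\phi(w')\big). \]
Hence $|[\phi]|\le C\min(1,r\theta/\rho,r^2\theta/\rho^2)$. We integrate against $\theta^{-1-2s}\dd\theta$, using $2s<1$ and then $2s<|\gamma|<2$:
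\[
\Gamma(v,w):=\int_{\Sd}|[\phi]|\,B\dd\sigma\le Cr^\gamma\min\big((r/\rho)^{2s},(r/\rho)^2\big)\le C\min\big(\rho^{-2s}r^{\gamma+2s},\rho^\gamma\big).
\]

\paragraph{The mass of a bump.}
If $[\phi]\ne0$, one of the four velocities lies in $B_2(v_n)$. Then $|v|^2+|w|^2=|v'|^2+|w'|^2\ge R^2/2$, so $\max(|v|,|w|)\ge R/2$. By symmetry we only consider $|v|\ge R/2$. If $|w|\le R/4$, then $r\ge R/4$ and we use the first bound on $\Gamma$. Otherwise we use the second. The mass of $f(t)$ outside $B_{R/4}$ is at most $16E_0R^{-2}$, and so
\[
\iint f(v)f(w)\Gamma(v,w)\dd v\dd w\le CR^{-2}\big(\rho^{-2s}R^{\gamma+2s}+\rho^\gamma R^{-2}\big)\le CR^{-2-\eps},
\]
with $\eps=\min\big(2s(\delta-\lambda),\,2-\lambda|\gamma|\big)>0$. By \eqref{e:weak} and the exchange of pre- and post-collisional velocities,
\[
|B_2|\,\rho^d\,\|f(t)\|_{L^\infty}\ge\int_{\R^d}f(t)\phi\dd v\ge R^{-2}\big(|B_1|n^{-2}-Ct\,2^{-\eps n}\big).
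\]
For large $n$ this gives $\|f(t)\|_{L^\infty}\ge c\,n^{-2}\,2^{(d\lambda-2)n}$, which tends to infinity.
\end{proof}

\end{document}
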